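\documentclass[a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noend]{algpseudocode}
\usepackage[linktocpage,colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propr}[thm]{Property}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand\RR{{\mathbb R}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\RRalg{{\RR}_{\mathrm{alg}}}
\newcommand\Ical{{\mathcal I}}
\newcommand\dint{{\mathrm d}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\inn}{in}
\DeclareMathOperator{\out}{out}

\title[Semi-canonical reduction without resolution]
{Semi-canonical reduction of periods without resolution of singularities}
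\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Viu-Sos turns any integral representation of a non-zero real period
into the volume of a compact semi-algebraic set, up to sign, by an algorithm that
follows the rules of Kontsevich and Zagier. Its proof rests on algorithmic
resolution of singularities. We give a short elementary proof. A semi-algebraic set
of finite volume is pushed against each coordinate hyperplane in turn, after which a
single monomial map of constant Jacobian makes it bounded.

\medskip
\noindent\textsc{R\'esum\'e.}
Un th\'eor\`eme de Viu-Sos ram\`ene toute repr\'esentation int\'egrale d'une
p\'eriode r\'eelle non nulle, au signe pr\`es, au volume d'un compact
semi-alg\'ebrique, par un algorithme conforme aux r\`egles de Kontsevich et Zagier.
Nous en donnons une preuve courte, sans r\'esolution des singularit\'es. On tasse un
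ensemble semi-alg\'ebrique de volume fini contre chaque hyperplan de coordonn\'ees,
puis une seule application monomiale de jacobien constant le rend born\'e.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Write $\RRalg$ for the field of real algebraic numbers. A \emph{real period}, in the
sense of Kontsevich and Zagier~\cite{KZ}, is the value of an absolutely convergent
integral
\begin{equation}\label{eqn:period}
  \Ical(S,P/Q)=\int_S\frac{P(x)}{Q(x)}\,\dint x_1\cdots\dint x_d,
\end{equation}
in which the polynomials $P,Q$ and the semi-algebraic set $S\subset\RR^d$ are defined
over $\RRalg$. Familiar examples are $\pi$, $\log 2$ and $\zeta(3)$.

\subsection{The rules of Kontsevich and Zagier}

Three operations pass from one representation of a period to another
\cite[\S1.2]{KZ}:
\begin{enumerate}
  \item additivity in the domain (null sets being neglected) and in the integrand;
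  \item invertible changes of variables;
  \item the Newton--Leibniz formula and, more generally, Stokes' formula.
\end{enumerate}
All the functions and domains involved must be algebraic, with algebraic
coefficients. These are the \emph{KZ-rules}. Conjecturally, they connect any two
representations of the same number \cite[Conjecture~1]{KZ}.

\subsection{Reduction to a compact volume}

Our purpose is to give a simpler proof of the following result of
Viu-Sos~\cite[Theorem~1.1]{VS}.

\begin{thm}[\bf Semi-canonical reduction]\label{thm:main}
There is an effective algorithm which takes an integral~\eqref{eqn:period} of value
$p\neq0$ and transforms it, by KZ-rules alone, into
\[
  \sgn(p)\cdot\vol_m(K),
\]
with $K\subset\RR^m$ compact, semi-algebraic and of dimension $m$, and $0<m\leq d+1$.
\end{thm}

Passing to the regions under the graph of $\pm P/Q$ writes $p$ at once as a
difference of two finite volumes. The difficulty is that these regions may be
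unbounded, either because $S$ is or because $P/Q$ has poles on $\partial S$. We treat
both causes together.

\begin{thm}\label{thm:bounded}
Let $A\subset\RR^n$ be a semi-algebraic set of finite volume. One can compute an open
semi-algebraic subset of full measure in $A$, and a semi-algebraic analytic
diffeomorphism of Jacobian $1$ from it onto a bounded subset of $\RR^n$.
\end{thm}

The idea is as follows. Pushing $A$ against the $n$ coordinate hyperplanes gives a set
$D$ which contains, with each of its points $x$, the box between $0$ and $x$. As $D$
has finite volume, $x_1\cdots x_n$ tends to $0$ at infinity in $D$. As $D$ is
semi-algebraic, it does so at a polynomial rate: the functions
$x_i(x_1\cdots x_n)^N$ are bounded on $D$ for some $N$. Their $(nN+1)$-th roots are
new coordinates, and the Jacobian of this change is constant.

\medskip

The earlier proofs known to us that periods come from bounded volumes all use
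desingularization. Belkale and Brosnan~\cite{BB} used it to separate the poles from
the domain of integration. Building on their work, Yoshinaga~\cite[\S3.2]{Yos} showed
that volumes of bounded semi-algebraic sets generate the periods, and Huber and
M\"uller-Stach~\cite[Ch.~12]{HMS} wrote each real period as a difference of two such
volumes. Viu-Sos obtained a single set, effectively and within the KZ-rules. He cuts
$S$ along the charts of projective space, applies Villamayor's algorithmic form of
Hironaka's theorem, and tracks compact pieces through the charts of each blow-up.
Integrability can also be analysed by the preparation theorem for subanalytic
functions~\cite{CLR}, which is another monomialization result. We need no result of
this kind. Besides quantifier elimination and cylindrical decomposition, we use only
the polynomial growth of semi-algebraic functions of \emph{one} variable.

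Several of our ingredients are borrowed. The pushing operation is Blaschke's
\emph{shaking}, the one-sided form of Steiner symmetrization (see~\cite{CCG}). Under
the name of \emph{compression}, it is a standard way to produce down-sets in
combinatorics (see~\cite{BL}). Equivalence under tame maps of Jacobian $1$ is studied
by Cresson and Viu-Sos~\cite{CVS} and by Ma\v{r}\'ikov\'a and Shiota~\cite{MS}; the
latter also estimate bounded definable sets by means of boxes.
Lemma~\ref{lem:decay} follows the usual pattern for inequalities of \L{}ojasiewicz
type. The last step, which subtracts one volume from another by moving small cubes,
is due to Viu-Sos~\cite[\S3]{VS}, after~\cite[\S3.4]{Yos}, and we reprove it in full.
What we have not found in the literature is Theorem~\ref{thm:bounded} and its proof by
compression followed by a monomial map.

\begin{rem}
Every integrand in our reduction is rational: it is $\pm P/Q$ or a constant. The
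substitutions in~\cite{VS} are birational, whereas ours include shears
$(u,t)\mapsto(u,t+g(u))$ with $g$ algebraic. These belong to the KZ-rules as
formulated in~\cite{KZ}. Cresson and Viu-Sos also count them as such, and use the
shear $y\mapsto y-\sqrt{x+1}$ as an example \cite[\S2.2]{CVS}.
\end{rem}

Section~\ref{sec:bounded} proves Theorem~\ref{thm:bounded}, and
Section~\ref{sec:diff} deduces Theorem~\ref{thm:main}. We work out two examples in
Section~\ref{sec:examples} and make some closing comments in
Section~\ref{sec:conclusions}. The algorithm is summarized in
Appendix~\ref{sec:appendix}.

\medskip
\noindent\emph{Conventions.}
Semi-algebraic sets and maps are defined over $\RRalg$. To \emph{compute} one is to
produce polynomial equations and inequalities describing it, or its graph.
\emph{Null} means of Lebesgue measure zero, and $\vol_n(A)$ also stands for the
integral $\Ical(A,1)$. For $x\in\RR^n$ we put
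\[
  \|x\|=\max_i|x_i|,\qquad w(x)=x_1\cdots x_n.
\]

\section{Compression of domains and a monomial change of variables}\label{sec:bounded}

\subsection{Preliminaries on semi-algebraic sets}

We rely on three textbook facts.

\begin{propr}[Quantifier elimination, {\cite[Ch.~2 and~11]{BPR}}]\label{pr:qe}
A subset of $\RR^n$ defined by a first-order formula of ordered fields with
coefficients in $\RRalg$ is semi-algebraic and can be computed from the formula. The
truth of such a formula without free variables is decidable.
\end{propr}

In particular, images, interiors and closures can be computed. The boundary of a
semi-algebraic set is null, since it lies in the zero sets of the non-zero
polynomials describing the set.

\begin{propr}[Cylindrical decomposition, {\cite[\S5.1 and Ch.~11]{BPR}}]\label{pr:cad}
Let $A\subset\RR^{n-1}\times\RR$ be semi-algebraic. One can compute a finite partition
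of $\RR^{n-1}$ into semi-algebraic cells, each open or null, and on each cell $U$
continuous semi-algebraic functions $\xi_1<\dots<\xi_q$, such that
$A\cap(U\times\RR)$ is a union of graphs of the $\xi_j$ and of \emph{bands}
\[
  \{(u,t)\in U\times\RR\mid \xi_j(u)<t<\xi_{j+1}(u)\},
  \qquad \xi_0=-\infty,\quad \xi_{q+1}=+\infty.
\]
On an open cell, $\xi_1,\dots,\xi_q$ are analytic.
\end{propr}

For the last assertion, recall that each $\xi_j$ is constructed as a root of constant
multiplicity of a polynomial in $t$. It is thus a simple root of a derivative, and
the implicit function theorem applies. For $n=1$, the point $\RR^0$ counts as an open
cell.

\begin{propr}[Polynomial growth, {\cite[\S2.6]{BCR}}]\label{pr:growth}
If $h:(0,\infty)\to\RR$ is semi-algebraic, not necessarily continuous, there are $r>0$
and an integer $N\geq1$ such that $|h(s)|\leq s^N$ for all $s\geq r$.
\end{propr}

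Indeed, $F(s,h(s))=0$ for some non-zero polynomial $F$, and one applies Cauchy's bound
to the roots of $F(s,\cdot)$.

\begin{defn}
Two semi-algebraic sets $A,B\subset\RR^n$ are \emph{congruent}, written $A\simeq B$,
if there is a semi-algebraic analytic diffeomorphism of Jacobian $1$ between open
subsets $A'\subset A$ and $B'\subset B$, with $A\setminus A'$ and $B\setminus B'$
null.
\end{defn}

The sets $A'$ and $B'$ need not be connected, so a congruence may be given piecewise.
Congruences $A\simeq B$ and $B\simeq C$ compose, after intersecting the two open
subsets of $B$. For sets of finite volume, a congruence transforms $\vol_n(A)$ into
$\vol_n(B)$ by rules (1) and (2).

\subsection{Compression to a down-set}

A \emph{down-set} is a subset $D\subset(0,\infty)^n$ which contains the box
$\prod_i(0,x_i]$ whenever it contains $x$.

\begin{lem}\label{lem:down}
For a semi-algebraic set $A\subset\RR^n$ of finite volume, one can compute a
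semi-algebraic down-set $D$ and a congruence $A\simeq D$.
\end{lem}

\begin{proof}
Let $\ell_i(x)\in[0,\infty]$ be the length of the slice
$\{t\in\RR\mid(x_1,\dots,x_{i-1},t,x_{i+1},\dots,x_n)\in A\}$. It does not depend on
$x_i$. The $i$-th \emph{compression} of $A$ is
\[
  C_iA=\{x\in\RR^n\mid 0<x_i<\ell_i(x)\}.
\]

We first show that $A\simeq C_iA$. To ease notation take $i=n$, and apply
Property~\ref{pr:cad}. Over each cell, $\ell_n$ is either identically $\infty$ or a
sum of differences $\xi_{j+1}-\xi_j$, so $C_nA$ is semi-algebraic and computable. The
cylinders over null cells are null and can be discarded. Over an open cell $U$, the
set $A$ contains no band of infinite height, since its volume is finite. Let
$\{a_j(u)<t<b_j(u)\}$, for $1\leq j\leq e$, be the bands it contains, and put
$c_j=\sum_{k\leq j}(b_k-a_k)$. Thus $c_0=0$ and $c_e=\ell_n$. The shear
\[
  (u,t)\longmapsto\bigl(u,\ t-a_j(u)+c_{j-1}(u)\bigr)
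\]
has Jacobian $1$ and maps the $j$-th band onto $\{c_{j-1}(u)<t<c_j(u)\}$. These images
are disjoint and fill $C_nA$ over $U$, except for finitely many graphs. Together, the
shears form a congruence $A\simeq C_nA$.

Call a set \emph{$j$-monotone} if it lies in $\{x_j>0\}$ and is stable under replacing
$x_j$ by a smaller positive number. By definition, $C_iA$ is $i$-monotone. We claim
that if $A$ is $j$-monotone for some $j\neq i$, then so is $C_iA$. Let $x\in C_iA$.
The slice of $A$ at $x$ is non-empty, so $x_j>0$. Replacing $x_j$ by a smaller
positive number can only enlarge this slice, and therefore preserves the inequalities
$0<x_i<\ell_i(x)$. This proves the claim.

Hence $D=C_n\cdots C_1A$ is congruent to $A$ and is $j$-monotone for every $j$, that
is, a down-set.
\end{proof}

\subsection{Decay at infinity and bounded domains}

\begin{lem}\label{lem:decay}
For a semi-algebraic down-set $D$ of finite volume, one can compute an integer
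$N\geq1$ such that $\|x\|\,w(x)^N$ is bounded on $D$.
\end{lem}

\begin{proof}
If $x\in D$, the box $\prod_i[x_i/2,x_i]$ lies in $D$, whence
\[
  2^{-n}w(x)\leq\vol_n\{y\in D\mid \|y\|\geq\|x\|/2\}.
\]
The right-hand side tends to $0$ as $\|x\|\to\infty$, because $\vol_n(D)<\infty$.
Therefore $D_s=\{x\in D\mid w(x)\geq1/s\}$ is bounded for every $s>0$. The function
\[
  h(s)=\sup\{\|x\|\mid x\in D_s\},\qquad\text{with }\sup\emptyset=0,
\]
is thus finite, and it is semi-algebraic by Property~\ref{pr:qe}. Take $r$ and $N$ as
in Property~\ref{pr:growth}. For $x\in D\setminus D_r$, put $s=1/w(x)$. Then $s>r$ and
$x\in D_s$, so $\|x\|\leq h(s)\leq w(x)^{-N}$. Thus $\|x\|\,w(x)^N\leq1$ on $D$
outside the bounded set $D_r$, and $N$ has the required property.

To compute such an integer, decide for $N=1,2,\dots$ the sentence
$\exists c\ \forall x\in D:\ \|x\|\,w(x)^N\leq c$, until it is true.
\end{proof}

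\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
Take $D\simeq A$ and $N$ from the two lemmas, and put $M=nN+1$. Define a
semi-algebraic map $\mu:(0,\infty)^n\to(0,\infty)^n$ by $\mu(x)=y$, where
\begin{equation}\label{eqn:mu}
  y_i=\bigl(x_i\,w(x)^N\bigr)^{1/M},\qquad 1\leq i\leq n.
\end{equation}
By Lemma~\ref{lem:decay}, $\mu(D)$ is bounded. Multiplying the $n$
equations~\eqref{eqn:mu} gives $w(y)=w(x)$. Hence $\mu$ is an analytic diffeomorphism,
with inverse $x_i=y_i^M/w(y)^N$.

Let $L=(I+NJ)/M$, where $I$ is the identity matrix and $J$ is the $n\times n$ matrix
of ones. The eigenvalues of $L$ are $1$ (once) and $1/M$ ($n-1$ times). Since
$\partial y_i/\partial x_j=L_{ij}\,y_i/x_j$, the Jacobian of $\mu$ is
\[
  \det L\cdot\frac{w(y)}{w(x)}=M^{1-n}.
\]
Let $\Phi$ be $\mu$ followed by multiplication of the first coordinate by $M^{n-1}$.
Then $\Phi$ has Jacobian $1$, so $A\simeq D\simeq\Phi(D)$, and $\Phi(D)$ is bounded.
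\end{proof}

\begin{cor}\label{cor:two}
An integral~\eqref{eqn:period} can be transformed, effectively and by KZ-rules, into
$\vol_{d+1}(B_+)-\vol_{d+1}(B_-)$, with $B_\pm\subset\RR^{d+1}$ bounded and
semi-algebraic (possibly empty).
\end{cor}

\begin{proof}
Let $S_\pm$ be the interior of $\{x\in S\mid\pm P(x)Q(x)>0\}$, and put
\begin{equation}\label{eqn:regions}
  A_\pm=\{(x,t)\in S_\pm\times\RR\mid 0<t<\pm P(x)/Q(x)\}.
\end{equation}
Additivity, followed by the Newton--Leibniz formula in the variable $t$, gives
\[
  \Ical(S,P/Q)=\Ical(S_+,P/Q)-\Ical(S_-,-P/Q)=\vol_{d+1}(A_+)-\vol_{d+1}(A_-).
\]
Both volumes are finite by absolute convergence. Theorem~\ref{thm:bounded} provides
bounded sets $B_\pm\simeq A_\pm$.
\end{proof}

\section{From two volumes to one}\label{sec:diff}

It remains to move the smaller of $B_+$ and $B_-$ into the larger one and to remove
it. The method is that of~\cite[\S3]{VS}, arranged so that it also finds the sign
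of~$p$.

\subsection{Counting cubes}

For an integer $k\geq1$, the \emph{$k$-cubes} $\frac1k\bigl(z+[0,1)^n\bigr)$, with
$z\in\ZZ^n$, partition $\RR^n$. For a bounded semi-algebraic set $B$, let $\inn_k(B)$
be the number of $k$-cubes contained in $B$, and $\out_k(B)$ the number of those
meeting $B$. Both are computable by Property~\ref{pr:qe}: find an integer bounding
$\|x\|$ on $B$, then test finitely many cubes.

\begin{lem}\label{lem:cubes}
One has $k^{-n}\inn_k(B)\leq\vol_n(B)\leq k^{-n}\out_k(B)$, and both bounds tend to
$\vol_n(B)$ as $k\to\infty$.
\end{lem}

\begin{proof}
The inequalities are clear. A cube meeting both $B$ and its complement meets
$\partial B$. So the two bounds differ by at most the volume of the closed
$1/k$-neighbourhood of $\partial B$ for $\|\cdot\|$. As $\partial B$ is compact and
null, this volume tends to $0$.
\end{proof}

\subsection{Construction of the compact set}

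\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $n=d+1$ and take $B_\pm$ from Corollary~\ref{cor:two}. Try $k=1,2,\dots$ until
\[
  \inn_k(B_\varepsilon)>\out_k(B_{-\varepsilon})
\]
holds for one of the signs $\varepsilon=\pm$. The two volumes differ by $p\neq0$, so
Lemma~\ref{lem:cubes} shows that the search stops, and also that
$\varepsilon=\sgn(p)$.

To each $k$-cube $R$ meeting $B_{-\varepsilon}$, assign a $k$-cube
$R+v_R\subset B_\varepsilon$, in an injective way. The translated pieces
$(B_{-\varepsilon}\cap R)+v_R$ are disjoint. Their union $T$ therefore satisfies
$T\simeq B_{-\varepsilon}$ and $T\subset B_\varepsilon$. By rules (1) and (2),
\[
  \vol_n(B_+)-\vol_n(B_-)
  =\varepsilon\bigl(\vol_n(B_\varepsilon)-\vol_n(T)\bigr)
  =\varepsilon\vol_n(B_\varepsilon\setminus T)
  =\varepsilon\vol_n(K),
\]
where $K$ is the closure of the interior of $B_\varepsilon\setminus T$, which differs
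from $B_\varepsilon\setminus T$ by a null set. The set $K$ is compact, semi-algebraic
and computable. It has dimension $m=d+1$, since its volume is $|p|>0$.
\end{proof}

\section{Two examples}\label{sec:examples}

Both numbers below are treated by blow-ups in~\cite[\S4]{VS}. We leave the factor
$M^{n-1}$ in front of the volume; stretching one coordinate absorbs it.

\subsection{An unbounded domain: \texorpdfstring{$\pi$}{pi}}

\begin{ex}
The integral $\pi/2=\int_0^\infty\dint x/(1+x^2)$ is the area of
\[
  D=\{x,t>0,\ t(1+x^2)<1\},
\]
which is already a down-set. On $D$ we have $x^2t<1$ and $xt^2<1$, so we may take
$N=1$ and $M=3$. The substitution $(x,t)=(a^2/b,\ b^2/a)$ has Jacobian $3$ and yields
\[
  \frac\pi2=3\vol_2\{a,b\geq0,\ a^4+b^2\leq a\}.
\]
\end{ex}

\subsection{A pole on the boundary: \texorpdfstring{$\zeta(2)$}{zeta(2)}}

\begin{ex}
Start from $\zeta(2)=\int_{(0,1)^2}\dint x\,\dint y/(1-xy)$. Compressing the region
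under the graph gives
\[
  D=\{0<x<1,\ 0<y<1,\ t>0,\ t(x+y-xy)<1\}.
\]
Here $x+y-xy\geq\max(x,y)$, so $tx<1$ and $ty<1$. The products of $xyt$ with $x$, $y$
and $t$ are then all less than $1$, and we may take $N=1$ and $M=4$. The substitution
\[
  (x,y,t)=\Bigl(\frac{a^3}{bc},\ \frac{b^3}{ac},\ \frac{c^3}{ab}\Bigr)
\]
has Jacobian $16$ and yields
\[
  \zeta(2)=16\vol_3\bigl\{a,b,c>0,\ \ a^3<bc,\ \ b^3<ac,\ \
  c^2(a^4+b^4)<a^2b^2(1+abc)\bigr\}.
\]
This set lies in the unit cube, so its closure is compact.
\end{ex}

\section{Conclusions}\label{sec:conclusions}

\subsection*{Dimension}
Projective changes of chart and blow-ups introduce Jacobian factors, and absorbing
these in a volume costs one more variable. Theorem~\ref{thm:bounded} stays in $\RR^n$.
Consequently, the least dimension in which a positive period is the volume of a
semi-algebraic set does not change if the set is required to be compact.

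\subsection*{Limits of the method}
The assumption $p\neq0$ serves only in Section~\ref{sec:diff}, where the search for
$k$ would otherwise never stop. Like the algorithm of~\cite{VS}, ours therefore does
not decide whether a period vanishes. We make no claim about its running time.

\appendix

\section{Pseudo-code of the reduction}\label{sec:appendix}

The input is an absolutely convergent integral~\eqref{eqn:period} of value $p\neq0$.
The output is the pair $(\sgn(p),K)$. Every test and set operation is carried out by
Properties~\ref{pr:qe} and~\ref{pr:cad}.

\medskip
\begin{algorithmic}[1]
\Procedure{Reduce}{$S,P,Q$}
  \State $n\gets d+1$
  \For{$\sigma\in\{+,-\}$}
    \State $D\gets C_n\cdots C_1A_\sigma$, with $A_\sigma$ as in~\eqref{eqn:regions}
      \Comment{Lemma~\ref{lem:down}}
    \State $N\gets$ the least integer $\geq1$ with $\|x\|\,w(x)^N$ bounded on $D$
      \Comment{Lemma~\ref{lem:decay}}
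    \State $B_\sigma\gets\Phi(D)$ \Comment{Theorem~\ref{thm:bounded}}
  \EndFor
  \State $(k,\varepsilon)\gets$ the first pair with
    $\inn_k(B_\varepsilon)>\out_k(B_{-\varepsilon})$ \Comment{Lemma~\ref{lem:cubes}}
  \State $T\gets B_{-\varepsilon}$, translated cube by cube into distinct $k$-cubes
    inside $B_\varepsilon$
  \State \textbf{return} $\varepsilon$ and the closure of the interior of
    $B_\varepsilon\setminus T$
\EndProcedure
\end{algorithmic}

\end{document}
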